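# A short proof of $\mathcal R$-boundedness for the Korteweg resolvent problem in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito constructed $\mathcal R$-bounded solution operators for the linearized Navier–Stokes–Korteweg system in a half-space. His proof distinguishes five configurations of characteristic roots and estimates the resulting boundary kernels. We give one solution formula, valid for all coefficients, built from reflections and Fourier multipliers. The only boundary matrix to be inverted is, up to a nonzero scalar, an integral of the whole-space resolvent symbol, and that integral has positive real part. Beyond elementary facts about Sobolev spaces and holomorphic functions, the proof uses only Mikhlin's theorem and Khintchine's inequality.

## 1. Introduction

Let $N\ge2$ and $\Omega=\{(x',x_N)\in\mathbb R^N:x_N>0\}$. Let $\gamma$ be the trace on $\partial\Omega$, and write vectors as $u=(u',u_N)$. Put

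$$
L(\rho,u)=\big(\lambda\rho+\operatorname{div}u,\ \ \lambda u-\mu\Delta u-\nu\nabla\operatorname{div}u-\kappa\nabla\Delta\rho\big).
$$

We study the problem

$$
L(\rho,u)=(d,f)\ \text{ in }\Omega,\qquad -\gamma\partial_N\rho=\gamma g,\qquad \gamma u=0. \tag{1}
$$

Let $1<q<\infty$, and let $H^k_q$ denote the Sobolev spaces. Set

$$
\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\},\qquad
J^k_\lambda v=(\nabla^kv,\lambda^{1/2}\nabla^{k-1}v,\dots,\lambda^{k/2}v),
$$

$$
\mathcal F_\lambda(d,f,g)=(J^1_\lambda d,\,f,\,J^2_\lambda g)\in X:=L_q(\Omega)^{N^2+3N+2}.
$$

A set $\mathcal T$ of operators between two Banach spaces is *$\mathcal R$-bounded* if

$$
\mathbb E\Big\|\sum_j\varepsilon_jT_jx_j\Big\|^q\le C^q\,\mathbb E\Big\|\sum_j\varepsilon_jx_j\Big\|^q
$$

for all finite choices of $T_j\in\mathcal T$ and vectors $x_j$. Here the $\varepsilon_j$ are independent uniform random signs. The least $C$ is the $\mathcal R$-bound. By the definition, sums and compositions of $\mathcal R$-bounded sets are $\mathcal R$-bounded.

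**Theorem.** *Let $\mu>0$, $\mu+\nu>0$ and $\kappa>0$. There is $\vartheta\in(\pi/2,\pi)$ such that, for every $1<q<\infty$, there are holomorphic maps*

$$
\mathcal A:\Sigma_\vartheta\to\mathcal L(X,H^3_q(\Omega)),\qquad
\mathcal B:\Sigma_\vartheta\to\mathcal L(X,H^2_q(\Omega)^N)
$$

*with the following properties.*

1. *For $\lambda\in\Sigma_\vartheta$ and $F=(d,f,g)\in H^1_q(\Omega)\times L_q(\Omega)^N\times H^2_q(\Omega)$, the pair $(\mathcal A(\lambda)\mathcal F_\lambda F,\mathcal B(\lambda)\mathcal F_\lambda F)$ is the unique solution of (1) in $H^3_q(\Omega)\times H^2_q(\Omega)^N$.*

2. *For every integer $\ell\ge0$, the sets*
$$
\{(\lambda\partial_\lambda)^\ell(J^3_\lambda\mathcal A(\lambda)):\lambda\in\Sigma_\vartheta\},\qquad
\{(\lambda\partial_\lambda)^\ell(J^2_\lambda\mathcal B(\lambda)):\lambda\in\Sigma_\vartheta\}
$$
*are $\mathcal R$-bounded from $X$ to the corresponding powers of $L_q(\Omega)$. The bounds depend only on $N,q,\mu,\nu,\kappa,\ell$.*

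### Previous results

Kotschote [5] proved maximal $L_p$-regularity for the linearized evolution problem when $\mu,\ \mu+\nu,\ \kappa>0$. He used Dore–Venni theory, real interpolation and the $H^\infty$-calculus.

Saito [10, Theorem 1.4] proved the theorem above for $\mu,\nu,\kappa>0$, $\operatorname{Re}\lambda>0$ and $\ell=0,1$. It is the basis of his theory on general domains [11]. His proof, the only one I know, solves the ordinary differential equations in $x_N$ explicitly. Their characteristic roots can coincide, which leads to five cases and four sets of solution formulas. The proof then needs lower bounds for the Lopatinskii determinants. It also needs $\mathcal R$-boundedness lemmas for kernels of the forms $e^{-tx_N}$, $(e^{-tx_N}-e^{-sx_N})/(t-s)$ and $x_Ne^{-tx_N}$. The papers [7, 9] on the free boundary condition also work with characteristic roots, and they exclude coinciding ones.

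### What is new

The contribution is the proof. Reflection takes care of $u_N$, and the heat equation supplies a lifting of $g$. The remaining condition $\gamma u'=0$ is enforced by a tangential force concentrated on the boundary. Lemma 1 shows that the map from this force to the tangential boundary velocity is invertible. The result is the single formula (12).

The characteristic polynomial is never factored, so there are no cases. No determinant is computed and no boundary kernel is estimated. No result on the Korteweg system is quoted: the whole-space problem and uniqueness are also treated here.

The weaker condition on $\nu$, the larger sector and the higher derivatives in $\lambda$ are by-products. The angle $\vartheta$ is not claimed to be optimal.

Several ideas are borrowed.

- Reflection is the usual first step for half-space problems [3, 4, 6, 10]. In those works it is followed by estimates of explicit kernels.
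- Replacing characteristic roots by an integral of the inverse symbol is in the spirit of the Barnett–Lothe formalism in elasticity [1].
- Lemma 1 is an analogue of the coercivity of single-layer potentials [8].
- Uniqueness by duality is standard; compare [7].

## 2. The boundary symbol

For $0<\theta<\pi$, let $\Gamma^n_\theta=(\mathbb R^n\times\overline{\Sigma_\theta})\setminus\{(0,0)\}$. A scalar or matrix function $m(\xi,\lambda)$ on $\Gamma^n_\theta$ is a *symbol of degree $s$* if:

- $m(t\xi,t^2\lambda)=t^sm(\xi,\lambda)$ for $t>0$;
- all derivatives $\partial_\xi^\alpha m$, including $m$ itself, exist and are continuous on $\Gamma^n_\theta$;
- $m(\xi,\cdot)$ is holomorphic in $\Sigma_\theta$.

Examples are $\xi_j$ and $\lambda^{1/2}$. Products of symbols are symbols, and so are inverses of pointwise invertible symbols.

The subset $\{|\xi|+|\lambda|^{1/2}=1\}$ of $\Gamma^n_\theta$ is compact. This has two consequences. First, by homogeneity,

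$$
|\partial_\xi^\alpha m(\xi,\lambda)|\le C_\alpha(|\xi|+|\lambda|^{1/2})^{s-|\alpha|}. \tag{2}
$$

Second, suppose $\theta>\pi/2$ and $m$ is invertible on $\Gamma^n_{\pi/2}$. Then $m$ is invertible on $\Gamma^n_{\theta'}$ for some $\theta'\in(\pi/2,\theta]$. Otherwise, normalized points of non-invertibility would accumulate at a point of $\Gamma^n_{\pi/2}$.

For $\xi\in\mathbb R^N$, define

$$
a=\lambda+\mu|\xi|^2,\qquad
P=\lambda^2+(\mu+\nu)\lambda|\xi|^2+\kappa|\xi|^4,\qquad
\omega=(|\xi'|^2+\lambda/\mu)^{1/2}.
$$

For every $\theta<\pi$, the symbol $a$ has no zeros on $\Gamma^N_\theta$. Also, $\omega$ is a symbol of degree $1$ on $\Gamma_\theta^{N-1}$ with $\operatorname{Re}\omega>0$. Put

$$
G(\xi,\lambda)=\frac1a\Big(I-\frac{\nu\lambda+\kappa|\xi|^2}{P}\,\xi\xi^{\mathsf T}\Big),\qquad
M(\xi',\lambda)=\frac{\mu\omega}{\pi}\int_{\mathbb R}G'(\xi,\lambda)\,d\xi_N, \tag{3}
$$

where $G'$ is the upper left $(N-1)\times(N-1)$ block of $G$. Since $P-(\nu\lambda+\kappa|\xi|^2)|\xi|^2=\lambda a$, we have

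$$
G\xi=\frac\lambda P\,\xi,\qquad Gv=\frac1a\,v\quad\text{for }v\perp\xi. \tag{4}
$$

**Lemma 1.** *There is $\theta\in(\pi/2,\pi)$ such that $1/P$ and $G$ are symbols of degrees $-4$ and $-2$ on $\Gamma^N_\theta$, and $M$ and $M^{-1}$ are symbols of degree $0$ on $\Gamma^{N-1}_\theta$.*

*Proof.* If $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ and $\xi\ne0$, then

$$
\operatorname{Re}\frac P\lambda=\operatorname{Re}\lambda+(\mu+\nu)|\xi|^2+\kappa|\xi|^4\operatorname{Re}\frac1\lambda>0. \tag{5}
$$

Also $P(\xi,0)=\kappa|\xi|^4$ and $P(0,\lambda)=\lambda^2$. So $P$ has no zeros on $\Gamma^N_{\pi/2}$, and hence none on $\Gamma^N_\theta$ for some $\theta>\pi/2$. Thus $1/P$ and $G$ are symbols.

By (2), $\partial_{\xi'}^\alpha G=O((1+|\xi_N|)^{-2})$, locally uniformly in $(\xi',\lambda)\in\Gamma^{N-1}_\theta$. Differentiation under the integral sign and scaling show that $M$ is a symbol of degree $0$.

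Now let $(\xi',\lambda)\in\Gamma^{N-1}_{\pi/2}$ and $0\ne\eta\in\mathbb C^{N-1}$. For $\xi_N\ne0$, decompose $(\eta,0)=v_\parallel+v_\perp$ with $v_\parallel\in\mathbb C\xi$ and $v_\perp\perp\xi$. Then $v_\perp\neq0$, because $(\eta,0)$ is not a multiple of $\xi$. Moreover $\operatorname{Re}(1/a)>0$, and $\operatorname{Re}(\lambda/P)\ge0$ by (5) (trivially so if $\lambda=0$). Hence (4) gives

$$
\operatorname{Re}\big(\bar\eta^{\mathsf T}G'\eta\big)
=|v_\perp|^2\operatorname{Re}\frac1a+|v_\parallel|^2\operatorname{Re}\frac\lambda P>0 .
$$

Integrating in $\xi_N$ shows that $M\eta\ne0$. So $M$ is invertible on $\Gamma^{N-1}_{\pi/2}$, and therefore on $\Gamma^{N-1}_\theta$ after decreasing $\theta>\pi/2$. ∎

Fix this $\theta$, which does not depend on $q$, and write $\Sigma=\Sigma_\theta$.

## 3. Multipliers

We use Mikhlin's theorem in the following form.

> **(M)** Let $\mathcal M\subset C^\infty(\mathbb R^n)$ satisfy $|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|\le C$ for all $m\in\mathcal M$, $\xi\in\mathbb R^n$ and $|\alpha|\le\lfloor n/2\rfloor+1$. Then the Fourier multipliers $m(D)$, $m\in\mathcal M$, form an $\mathcal R$-bounded set on $L_q(\mathbb R^n)$, with bound at most $c_{n,q}C$.

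Indeed, by Khintchine's inequality, the conclusion is the estimate

$$
\Big\|\Big(\sum_j|m_j(D)v_j|^2\Big)^{1/2}\Big\|_q\lesssim_{n,q} C\,\Big\|\Big(\sum_j|v_j|^2\Big)^{1/2}\Big\|_q .
$$

This is the classical Hilbert-space-valued Mikhlin theorem [2, Theorem 6.1.6] for the symbol $\operatorname{diag}(m_j)$; compare [6, §2].

Let $O$ be $\Omega$ or $\mathbb R^N$. Denote by $\mathcal R^k(O)$ the vector space of maps $T:\Sigma\to\mathcal L(X,H^k_q(O))$ such that each map

$$
\lambda\mapsto\lambda^{(k-|\alpha|)/2}\partial^\alpha T(\lambda)\in\mathcal L(X,L_q(O)),\qquad|\alpha|\le k,
$$

is holomorphic and has $\mathcal R$-bounded range. Such a $T$ is holomorphic into $\mathcal L(X,H^k_q(O))$. Vector-valued maps are treated componentwise, and $\mathcal R^k$ means $\mathcal R^k(\Omega)$. Directly from the definition,

$$
T\in\mathcal R^{k+1}(O)\iff\lambda^{1/2}T,\ \partial_1T,\dots,\partial_NT\in\mathcal R^k(O). \tag{6}
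$$

For operators $A=A(\lambda)$, we write $A:\mathcal R^k\to\mathcal R^l$ if each $A(\lambda)$ is bounded from $H^k_q$ to $H^l_q$, and $AT\in\mathcal R^l$ whenever $T\in\mathcal R^k$. For example, (6) gives

$$
L:\mathcal R^3\times\mathcal R^2\to\mathcal R^1\times\mathcal R^0 .
$$

Restriction to $\Omega$ preserves every class $\mathcal R^k$. Even extension $v\mapsto v^e$ in $x_N$ preserves the classes with $k=0,1$. Odd extension $v\mapsto v^o$ preserves the class with $k=0$.

**Lemma 2.** *Let $j,k\ge0$ be integers.*

*(a) If $m$ is a symbol of degree $-j$ on $\Gamma^N_\theta$, then $m(D):\mathcal R^k(\mathbb R^N)\to\mathcal R^{k+j}(\mathbb R^N)$.*

*(b) If $m$ is a symbol of degree $0$ on $\Gamma^{N-1}_\theta$, then the multiplier $m(D')$, acting in $x'$, maps $\mathcal R^k\to\mathcal R^k$.*

*Proof.* Let $m$ have degree $0$. By (2) and (M), the multipliers indexed by $\lambda\in\Sigma$ are $\mathcal R$-bounded on $L_q$. In case (b), apply (M) for each $x_N$ and integrate the defining inequality over $x_N>0$.

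Their pairings with two test functions are holomorphic in $\lambda$, by Plancherel's theorem. By uniform boundedness and density, the multipliers are weakly holomorphic, hence holomorphic in operator norm. They also commute with derivatives. This proves (b), and (a) for $j=0$.

The rest of (a) follows by induction from (6), since $\lambda^{1/2}m$ and $i\xi_1m,\dots,i\xi_Nm$ have degree $-(j-1)$. ∎

## 4. Proof of the theorem

### Step 1. Reflection

On $\mathbb R^N$, the equation $L(\rho,u)=(d,f)$ reads

$$
\lambda\hat\rho+i\xi\cdot\hat u=\hat d,\qquad
a\hat u+\nu\xi(\xi\cdot\hat u)+i\kappa|\xi|^2\xi\hat\rho=\hat f,
$$

where $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$. It is solved by

$$
\hat\rho=\frac{a+\nu|\xi|^2}{P}\,\hat d-\frac{i\xi}{P}\cdot\hat f,\qquad
\hat u=-\frac{i\kappa|\xi|^2\xi}{P}\,\hat d+G\hat f. \tag{7}
$$

To check this, substitute and use $\xi\cdot G\hat f=(\lambda/P)\,\xi\cdot\hat f$. The four symbols in (7) have degrees $-2,-3,-1,-2$, in that order.

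For data $(d,f)$ on $\Omega$, put $Ef=((f')^e,f_N^o)$. Let $S(d,f)$ be the restriction to $\Omega$ of the solution (7) with data $(d^e,Ef)$. Then $LS=I$, and Lemma 2(a) gives

$$
S:\mathcal R^1\times\mathcal R^0\to\mathcal R^3\times\mathcal R^2 .
$$

For these data, (7) shows that $\rho$ is even and $u_N$ is odd in $x_N$. Hence $S(d,f)$ satisfies $\gamma\partial_N\rho=0$ and $\gamma u_N=0$.

Consequently, the operator $Q=I-SL$ maps $\mathcal R^3\times\mathcal R^2$ to itself, and

$$
LQ=0,\qquad Q\text{ leaves }\gamma\partial_N\rho\text{ and }\gamma u_N\text{ unchanged}. \tag{8}
$$

### Step 2. Two liftings from the heat equation

For $h\in H^2_q(\Omega)$, define

$$
\Pi h=h-\Big[a^{-1}(D)\big((\lambda-\mu\Delta)h\big)^o\Big]\Big|_\Omega,\qquad
Kh=\omega^{-1}(D')\Pi h .
$$

By (6) and Lemma 2(a), $\Pi:\mathcal R^2\to\mathcal R^2$. Clearly $(\lambda-\mu\Delta)\Pi h=0$. The function in brackets is odd, so $\gamma\Pi h=\gamma h$.

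If $h\in C_c^\infty(\overline\Omega)$, then also $\Pi h\in H^2_2(\Omega)$. For almost every $\xi'$, its Fourier transform in $x'$ is a square-integrable solution of $y''=\omega^2y$ on $(0,\infty)$. Therefore

$$
(\mathscr F_{x'}\Pi h)(\xi',x_N)=e^{-\omega x_N}\,\widehat{\gamma h}(\xi'). \tag{9}
$$

It follows that $\partial_NKh=-\Pi h$, first for these $h$ and then, by density, for all $h\in H^2_q(\Omega)$. By Lemma 2(b), the operators $\lambda^{1/2}K$ and $\partial_jK$ for $j<N$ also map $\mathcal R^2\to\mathcal R^2$. Using (6), we obtain

$$
K:\mathcal R^2\to\mathcal R^3,\qquad -\gamma\partial_NKh=\gamma h. \tag{10}
$$

### Step 3. The tangential correction

For $h\in H^2_q(\Omega)^{N-1}$, let $w$ be the vector field $(\Pi h,0)$, and put

$$
Wh=Q(0,w).
$$

By Steps 1 and 2, $W:\mathcal R^2\to\mathcal R^3\times\mathcal R^2$.

**Lemma 3.** *The pair $(\sigma,v)=Wh$ satisfies*

$$
L(\sigma,v)=0,\qquad\gamma\partial_N\sigma=0,\qquad\gamma v_N=0,\qquad\gamma v'=\gamma M(D')h. \tag{11}
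$$

*Proof.* The first three identities follow from (8). Both sides of the last are continuous from $H^2_q(\Omega)$ to $L_q(\partial\Omega)$, so we may assume that $h\in C_c^\infty(\overline\Omega)^{N-1}$.

Since $(\lambda-\mu\Delta)w=0$, we have $L(0,w)=(\operatorname{div}w,-\nu\nabla\operatorname{div}w)$. As $w_N=0$, the divergence contains only tangential derivatives. The reflected data in Step 1 are therefore $(\operatorname{div}w^e,-\nu\nabla\operatorname{div}w^e)$. By (7) and (4), the whole-space velocity for these data has Fourier transform

$$
\frac{\kappa|\xi|^2+\nu\lambda}{P}\,\xi\xi^{\mathsf T}\,\widehat{w^e}=(I-aG)\,\widehat{w^e}.
$$

Thus $v$ is the restriction to $\Omega$ of the function with Fourier transform $aG\,\widehat{w^e}$. By (9),

$$
\widehat{w^e}=\frac{2\omega}{\omega^2+\xi_N^2}\,(\widehat{\gamma h},0)=\frac{2\mu\omega}{a}\,(\widehat{\gamma h},0),
\qquad\text{so}\qquad
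aG\,\widehat{w^e}=2\mu\omega\,G\,(\widehat{\gamma h},0).
$$

The last expression is integrable over $\mathbb R^N$, because $\widehat{\gamma h}$ is a Schwartz function of $\xi'$ and $|G|\le C_\lambda(1+|\xi_N|)^{-2}$. Fourier inversion at $x_N=0$ gives

$$
\widehat{\gamma v'}=\frac1{2\pi}\int_{\mathbb R}2\mu\omega\,G'\,\widehat{\gamma h}\,d\xi_N=M\,\widehat{\gamma h}.\qquad∎
$$

### Step 4. The solution formula

Given $(d,f,g)$, set

$$
\boxed{\ (\rho_0,u_0)=S(d,f)+Q(Kg,0),\qquad(\rho,u)=(\rho_0,u_0)-W\,M^{-1}(D')\,u_0'.\ } \tag{12}
$$

By Step 1 and (10),

$$
L(\rho_0,u_0)=(d,f),\qquad-\gamma\partial_N\rho_0=\gamma g,\qquad\gamma (u_0)_N=0 .
$$

By (11), the correction in (12) preserves these three identities and cancels $\gamma u_0'$. So $(\rho,u)$ solves (1).

Denote the operator (12) by $U=U(\lambda):(d,f,g)\mapsto(\rho,u)$. The mapping properties of its factors give

$$
U:\mathcal R^1\times\mathcal R^0\times\mathcal R^2\to\mathcal R^3\times\mathcal R^2. \tag{13}
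$$

### Step 5. The operators $\mathcal A$ and $\mathcal B$

The theorem asks for operators defined on all of $X$. We therefore construct a left inverse $(\mathbf d,\mathbf f,\mathbf g)\in\mathcal R^1\times\mathcal R^0\times\mathcal R^2$ of $\mathcal F_\lambda$.

For $j=0,1,2$, extend a function $v$ on $\Omega$ to $\mathbb R^N$ by

$$
Z_jv(x)=3(-1)^jv(x',-x_N)-2(-2)^jv(x',-2x_N)\qquad(x_N<0).
$$

These operators are bounded on $L_q$. For $j=0,1$ the two coefficients sum to $1$. Hence $Z_0$ maps $H^2_q(\Omega)$ to $H^2_q(\mathbb R^N)$, and $\partial_N^2Z_0=Z_2\partial_N^2$.

Write $Y=(Y_1,\dots,Y_6)\in X$, with entries corresponding to $(\nabla d,\lambda^{1/2}d,f,\nabla^2g,\lambda^{1/2}\nabla g,\lambda g)$. Define $\mathbf f(\lambda)Y=Y_3$ and

$$
\begin{aligned}
\mathbf d(\lambda)Y&=\Big[a^{-1}(D)\big(\lambda^{1/2}Y_2^e-\mu\operatorname{div}EY_1\big)\Big]\Big|_\Omega,\\
\mathbf g(\lambda)Y&=\Big[a^{-1}(D)\Big(Z_0Y_6-\mu\sum_{j<N}Z_0(Y_4)_{jj}-\mu Z_2(Y_4)_{NN}\Big)\Big]\Big|_\Omega .
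\end{aligned}
$$

Bounded operators from $X$ to $L_q$ that do not depend on $\lambda$ belong to the class $\mathcal R^0$. The symbols $\lambda^{1/2}/a$ and $\xi_j/a$ have degree $-1$, and $1/a$ has degree $-2$. By Lemma 2(a), $(\mathbf d,\mathbf f,\mathbf g)\in\mathcal R^1\times\mathcal R^0\times\mathcal R^2$.

For $Y=\mathcal F_\lambda(d,f,g)$, the two arguments of $a^{-1}(D)$ are $(\lambda-\mu\Delta)d^e$ and $(\lambda-\mu\Delta)Z_0g$. So $(\mathbf d,\mathbf f,\mathbf g)(\lambda)Y=(d,f,g)$.

Now put

$$
(\mathcal A,\mathcal B)=U(\mathbf d,\mathbf f,\mathbf g).
$$

By (13), $(\mathcal A,\mathcal B)\in\mathcal R^3\times\mathcal R^2$. This proves existence, holomorphy and the bounds for $\ell=0$, on all of $\Sigma$.

For the derivatives, let $\delta=(\theta-\pi/2)/2$ and $\vartheta=\theta-\delta>\pi/2$. Let $T(\lambda)$ be $J^3_\lambda\mathcal A(\lambda)$ or $J^2_\lambda\mathcal B(\lambda)$. For $\lambda\in\Sigma_\vartheta$, Cauchy's formula gives

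$$
(\lambda\partial_\lambda)^\ell T(\lambda)=\frac{\ell!}{2\pi i}\oint_{|z|=\delta}T(e^z\lambda)\,\frac{dz}{z^{\ell+1}} .
$$

By Minkowski's inequality, the $\mathcal R$-bound of these operators is at most $\ell!\,\delta^{-\ell}$ times that of $T(\Sigma)$. The latter depends only on $N,q,\mu,\nu,\kappa$. This proves assertion 2.

### Step 6. Uniqueness

Let $\lambda\in\Sigma$, and let $(\rho,u)\in H^3_q(\Omega)\times H^2_q(\Omega)^N$ solve (1) with zero data. Take $\varphi\in C_c^\infty(\Omega)^N$. Step 4, with the exponent $q'=q/(q-1)$, gives a solution $(\sigma,v)\in H^3_{q'}(\Omega)\times H^2_{q'}(\Omega)^N$ of (1) with data $(0,\varphi,0)$.

All products below are bilinear, with no complex conjugation. Using in turn $\gamma v=0$, $\operatorname{div}v=-\lambda\sigma$ and $\gamma\partial_N\rho=0$, we get

$$
-\int_\Omega\nabla\Delta\rho\cdot v=\int_\Omega\Delta\rho\,\operatorname{div}v=-\lambda\int_\Omega\sigma\Delta\rho=\lambda\int_\Omega\nabla\rho\cdot\nabla\sigma .
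$$

Testing the momentum equation for $(\rho,u)$ with $v$ therefore yields

$$
\int_\Omega\big(\lambda\,u\cdot v+\mu\,\nabla u:\nabla v+\nu\operatorname{div}u\,\operatorname{div}v+\kappa\lambda\,\nabla\rho\cdot\nabla\sigma\big)=0 .
$$

The integral is symmetric in the two pairs. The same computation with their roles exchanged shows that it equals $\int_\Omega\varphi\cdot u$. Since $\varphi$ is arbitrary, $u=0$. Then $\rho=-\lambda^{-1}\operatorname{div}u=0$. The theorem is proved. ∎

**Remark (comparison with the explicit formulas).** The proof never evaluates $M$, but doing so in a special case gives a check. If $\kappa=\mu\nu$, then $P=a(\lambda+\nu|\xi|^2)$. With $t=(|\xi'|^2+\lambda/\nu)^{1/2}$, formula (3) becomes

$$
M=I-\frac{\xi'\xi'^{\mathsf T}}{t(t+\omega)},\qquad\det M=\frac{t\omega+\lambda/\nu}{t(t+\omega)} .
$$

The factor $t\omega+\lambda/\nu$ is exactly the denominator in Saito's solution formulas for his Cases III and V [10, §§4, 6].
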